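\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bmu}{{\bar{\mu}}}
\newcommand{\hT}{\check{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A direct proof of the ramified Satake isomorphism}
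\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamgarpour and Schedler attached a Satake isomorphism to each strongly parabolic character of the compact torus of a split $p$-adic group. We derive their theorem from the classical Satake isomorphism by a change of variables in $\SL_2$ and an averaging argument on Bruhat cells. The proof uses neither types nor the Bernstein decomposition, and it works in every residue characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Fix a non-Archimedean local field $F$ with integers $\cO$, and a connected split reductive group over $F$, taken with its Chevalley model. Let $T$ be a split maximal torus, $\hT$ its dual, and $W$ the Weyl group. We write $G$, $T$, and so on, for groups of $F$-points. Given a character $\mu$ of a compact open subgroup $K<G$, let $\sH(G,K,\mu)$ be the convolution algebra of compactly supported functions $f:G\to\bC$ satisfying
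\[
f(kgk')=\mu(k)f(g)\mu(k'),\qquad k,k'\in K.
\]
Satake \cite{Satake} proved that
\begin{equation}\label{eq:classical}
\sH(G,G(\cO),1)\simeq \bC[\hT/W].
\end{equation}

Now let $\bmu$ be a smooth character of $T(\cO)$, with stabilizer $W_\bmu\subseteq W$. The ramified version of \eqref{eq:classical} asks for an extension $(K,\mu)$ of $(T(\cO),\bmu)$ whose Hecke algebra is $\bC[\hT/W_\bmu]$. Kamgarpour and Schedler \cite{KS12} found one for the following class of characters, under restrictions on the residue characteristic.

\begin{definition}[\cite{KS12}]
The character $\bmu$ is \emph{strongly parabolic} if there is a Levi subgroup $L\supseteq T$ such that $W_\bmu=W_L$ and $\bmu$ extends to a character $\mu^L$ of $L$.
\end{definition}

Our aim is an elementary proof of their theorem.

\subsection{History}
Howe \cite{Howe} settled the problem for $\GL_N$. For general split groups, Roche \cite{Roche98} extended $\bmu$ to a compact open subgroup $J$. He determined the intertwining of the extension by an argument in the Lie algebra, and deduced that it is a cover in the sense of Bushnell and Kutzko \cite{BK}.

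The proof in \cite{KS12} starts from that result and takes $K=JL(\cO)$. It uses the theory of covers and a theorem of Dat \cite{Dat99} to identify $\ind_K^G\mu$ with a parabolically induced representation. It then computes the endomorphisms of this representation through Roche's equivalence of Bernstein blocks \cite{Roche02}. The authors ask for a more direct argument in \cite[\S1.6]{KS12}.

Another route, suggested in \cite[\S1.4]{KS10}, starts from Roche's isomorphism between the Hecke algebra of $J$ and an Iwahori--Hecke algebra. That isomorphism also depends on the intertwining theorem. Much more general types and their Hecke algebras have since been treated by Kim and Yu \cite{KY}, by Boumasmoud and Ganapathy \cite{BG}, and by Adler, Fintzen, Mishra and Ohara \cite{AFMO}, under tameness hypotheses. None of the theorems in this subsection is used below.

\subsection{Satake isomorphisms}
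The following is \cite[Theorem 7]{KS12}, with the hypothesis on the residue characteristic removed.

\begin{theorem}\label{t:Satake}
Let $\bmu$ be strongly parabolic with Levi $L$. There are a compact open subgroup $T(\cO)\subseteq K\subseteq G(\cO)$ and a character $\mu$ of $K$ extending $\bmu$ such that
\[
\sH(G,K,\mu)\simeq\sH(L,L(\cO),\mu^L)\simeq\bC[\hT/W_\bmu].
\]
\end{theorem}

Section \ref{s:groups} constructs $(K,\mu)$ from scratch. It is the pair of \cite{KS12} whenever the latter is defined. Section \ref{s:Satake} compares the two Hecke algebras, as follows. Let $e$ be the unit of $\sH(G,K,\mu)$, let $P=LU^+$ be a parabolic subgroup, and let $z$ be a central element of $L$ that contracts $U^+$.
\begin{enumerate}
\item[(i)] The element $\theta=eze$ is invertible. We deform $K^+=K\cap U^+$ into $z^{-1}K^+z$ one root at a time, and each step is one substitution in an integral over a root subgroup.
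\item[(ii)] Averaging on both sides over large compact subgroups of $U^+$ and of its opposite $U^-$ makes any element of $\sH(G,K,\mu)$ vanish outside $U^+LU^-$. The reason is that the other Bruhat cells consist of double cosets of Weyl elements that move $\bmu$.
\item[(iii)] The map $h\mapsto ehe$ embeds a positive subalgebra of $\sH(L,L(\cO),\mu^L)$ in $\sH(G,K,\mu)$. By (i) this embedding extends to the whole algebra, and by (ii) the extension is onto.
\end{enumerate}

\subsection{Central families}
Kamgarpour and Schedler deduce their Satake isomorphism from a description of the \emph{central family} $\sV=\ind_K^G\mu$. We do not need this description, but it follows in a few lines from the identity behind (i). Write $\iota$ for unnormalized parabolic induction and put
\[
\Theta=\iota_P^G\bigl(\ind_{L(\cO)}^{L}\mu^L\bigr).
\]
We obtain \cite[Theorem 10]{KS12}, again in every residue characteristic.

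\begin{theorem}\label{t:family}
Integration over $U^+$ is an isomorphism of $G$-modules $\sV\to\Theta$.
\end{theorem}

\subsection{Further directions}
Our isomorphism sends a function supported on $L(\cO)lL(\cO)$ to one supported on $KlK$ when $l$ is positive in the sense of \S\ref{ss:proof}. We do not study supports for other $l$. Nor do we treat characters that are not strongly parabolic, or the geometric conjectures of \cite{KS10}.

\subsection{Acknowledgements}
Several ideas below are borrowed. The groups $J_y$ are Roche's groups \cite[\S3]{Roche98} with a moving base point, and their factorization is proved by the method of Bruhat and Tits \cite[\S6.4]{BT}. Proving invertibility through a chain of neighboring compact subgroups is an established technique; see Moy and Prasad \cite{MP}, Blondel \cite{Blondel}, and Dat \cite{Dat09}. The closest precedent is Kim and Yu \cite{KY}, who move a generic point in a direction central in a Levi subgroup and use depth-zero theory and Heisenberg groups at the walls. Here Lemma \ref{l:rankone} handles all the walls. Step (ii) is an explicit form of the argument for the geometric lemma of Bernstein and Zelevinsky \cite{BZ77}. The localization in step (iii) is due to Bushnell and Kutzko \cite[\S\S6--7]{BK}.

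What we add is this way of combining the ideas, which avoids computing any intertwining set, and the use of structure constants in Lemma \ref{l:comm} to include the small primes.

\section{Compact open subgroups and their characters}\label{s:groups}

\subsection{Conventions}\label{ss:conventions}
Let $v$ be the normalized valuation of $F$, $\fp=\varpi\cO$ the maximal ideal, and $q=|\cO/\fp|$. Let $X$ and $X^\vee$ be the character and cocharacter lattices of $T$, let $\Delta$ be the set of roots, and let $u_\alpha:F\to G$ be the root homomorphisms given by a Chevalley basis.

Fix a strongly parabolic $\bmu$, together with $L$ and $\mu^L$. Choose opposite parabolic subgroups $P=P^+=LU^+$ and $P^-=LU^-$, so that $\Delta=\Delta_P^+\sqcup\Delta_L\sqcup\Delta_P^-$. Choose $\lambda\in X^\vee$ with $\alpha(\lambda)=0$ on $\Delta_L$ and $\alpha(\lambda)>0$ on $\Delta_P^+$. Then $z=\lambda(\varpi)$ is central in $L$.

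Apart from \eqref{eq:classical}, we use only the following structure theory.
\begin{enumerate}
\item[(a)] For $\beta\neq\pm\alpha$, Chevalley's formula reads
\[
[u_\alpha(a),u_\beta(b)]=\prod_{i,j>0}u_{i\alpha+j\beta}(C_{ij}a^ib^j),\qquad C_{ij}\in\bZ.
\]
Here $|C_{i1}|=\binom{k+i}{i}$, where $k$ is maximal with $\beta-k\alpha\in\Delta$, and symmetrically for $C_{1j}$ \cite[Theorem 5.2.2]{Carter}.
\item[(b)] Let $\Psi$ be a positive system. If subgroups $V_\alpha\subseteq u_\alpha(F)$, $\alpha\in\Psi$, satisfy $[V_\alpha,V_\beta]\subseteq\langle V_{i\alpha+j\beta}: i,j>0\rangle$, then $\prod_{\alpha\in\Psi}V_\alpha$ is a group, independent of the order of the factors \cite[\S3]{Steinberg}.
\item[(c)] If $s=1+ab\neq0$, multiplying matrices in $\SL_2$ gives
\begin{equation}\label{eq:SL2}
u_{-\alpha}(b)\,u_\alpha(a)=u_\alpha(a/s)\,\alpha^\vee(s)^{-1}\,u_{-\alpha}(b/s).
\end{equation}
\item[(d)] The group $G(\cO)$ is generated by $T(\cO)$ and the $u_\alpha(\cO)$, and it contains representatives of $W$. We have the Iwasawa and Cartan decompositions $G=G(\cO)P=G(\cO)TG(\cO)$ \cite[\S3.3]{Tits}. The same statements hold for Levi subgroups and their parabolic subgroups.
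\item[(e)] For any opposite parabolic subgroups, multiplication maps $U^+\times L\times U^-$ homeomorphically onto an open set $\Omega\subseteq G$. The Bruhat cells $P^+wP^-$, $w\in W$, cover $G$. They can be listed as $Y_1,\dots,Y_k=\Omega$ with every $Y_1\cup\dots\cup Y_i$ closed, and each orbit map $P^+\times P^-\to Y_i$ is open (see \cite[\S1]{BZ76} for the topological assertions).
\end{enumerate}

For $\alpha\in\Delta$, put $\chi_\alpha=\bmu\circ\alpha^\vee|_{\cO^\times}$. Let $c_\alpha=c_{-\alpha}$ be the least integer $c\geq1$ with $\chi_\alpha(1+\fp^c)=1$, and set $r_\alpha=(c_\alpha-1)/2\geq 0$. Then
\begin{equation}\label{eq:chi}
\chi_\alpha=1\iff\alpha\in\Delta_L.
\end{equation}
Indeed, if $\alpha\in\Delta_L$, then $\mu^L$ is trivial on the perfect group $\langle u_\alpha(F),u_{-\alpha}(F)\rangle$, which contains $\alpha^\vee(\cO^\times)$. Conversely, if $\chi_\alpha=1$, the reflection $s_\alpha(t)=t\,\alpha^\vee(\alpha(t))^{-1}$ fixes $\bmu$. It therefore lies in $W_L$ and fixes $\lambda$, so $\alpha\in\Delta_L$.

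\subsection{The subgroups $J_y$}
For $y\in X^\vee\otimes\bR$ and $\alpha\in\Delta$, define
\[
U_{\alpha,y}=\{u_\alpha(a): v(a)+\alpha(y)\geq r_\alpha\}.
\]

\begin{lemma}\label{l:comm}
If $\beta\neq\pm\alpha$, then $[U_{\alpha,y},U_{\beta,y}]\subseteq\langle U_{i\alpha+j\beta,y}:i,j>0\rangle$.
\end{lemma}

\begin{proof}
Let $\gamma=i\alpha+j\beta$ be a root and let $C=|C_{ij}|$. We may assume $C\neq0$ in $F$. By (a), it is enough to prove
\begin{equation}\label{eq:r}
r_\gamma\leq\max(r_\alpha,r_\beta)+v(C).
\end{equation}

We first check that $C\gamma^\vee\in\bZ\alpha^\vee+\bZ\beta^\vee$. We have $|\gamma|^2\gamma^\vee=i|\alpha|^2\alpha^\vee+j|\beta|^2\beta^\vee$. Inspection of the rank two systems shows that $\gamma^\vee$ itself lies in $\bZ\alpha^\vee+\bZ\beta^\vee$ unless $\alpha,\beta$ are short and $\gamma$ is long. Up to exchanging $\alpha$ and $\beta$, that happens in three cases:
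\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{angle between }\alpha,\beta&\gamma&|\gamma|^2/|\alpha|^2&C\\\hline
B_2&\pi/2&\alpha+\beta&2&2\\
G_2&\pi/3&\alpha+\beta&3&3\\
G_2&2\pi/3&2\alpha+\beta&3&3
\end{array}
\]
In each of them $C\gamma^\vee=i\alpha^\vee+j\beta^\vee$.

It follows that $\chi_\gamma^C$ is trivial on $1+\fp^c$, where $c=\max(c_\alpha,c_\beta)$. By Hensel's lemma, every element of $1+\fp^{c+2v(C)}$ is the $C$th power of an element of $1+\fp^c$. Hence $c_\gamma\leq c+2v(C)$, which is \eqref{eq:r}.
\end{proof}

Call $y$ \emph{generic} if $\alpha(y)-r_\alpha\notin\bZ$ for every root $\alpha$. In that case
\begin{equation}\label{eq:opposite}
U_{\alpha,y}=u_\alpha(\fp^m),\qquad U_{-\alpha,y}=u_{-\alpha}(\fp^{c_\alpha-m}),\qquad\text{where } m=\lceil r_\alpha-\alpha(y)\rceil.
\end{equation}
Let $J_y$ be the group generated by $T(\cO)$ and all the $U_{\alpha,y}$.

\begin{lemma}\label{l:J}
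Let $y$ be generic. Then $J_y$ is compact and open, and $\bmu$ extends to a character $\mu_y$ of $J_y$ that is trivial on every $U_{\alpha,y}$. Moreover,
\[
J_y=J_y^+J_y^0J_y^-=J_y^-J_y^0J_y^+,
\]
where $J_y^\pm=J_y\cap U^\pm=\prod_{\alpha\in\Delta_P^\pm}U_{\alpha,y}$ in any order. The group $J_y^0=J_y\cap L$ is generated by $T(\cO)$ and the $U_{\alpha,y}$ with $\alpha\in\Delta_L$, and $\mu_y=\mu^L$ on it.
\end{lemma}

\begin{proof}
Put $T'=\ker\bmu$. For a positive system $\Psi$, the product $V_\Psi=\prod_{\alpha\in\Psi}U_{\alpha,y}$ is a group, independent of the order, by (b) and Lemma \ref{l:comm}. Consider the set $R=V_\Psi T'V_{-\Psi}$.

Since $\alpha^\vee(1+\fp^{c_\alpha})\subseteq T'$, equations \eqref{eq:SL2} and \eqref{eq:opposite} give
\[
U_{\alpha,y}T'U_{-\alpha,y}=U_{-\alpha,y}T'U_{\alpha,y}.
\]
For $\alpha$ simple in $\Psi$, put $U_{\alpha,y}$ last in $V_\Psi$ and $U_{-\alpha,y}$ first in $V_{-\Psi}$. The identity then shows that $R$ is unchanged when $\Psi$ is replaced by $s_\alpha\Psi$. So $R$ does not depend on $\Psi$. It is therefore stable under left multiplication by $T'$ and by every $U_{\alpha,y}$, and so it is the group they generate.

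The group $T(\cO)$ normalizes $R$, and $R\cap T(\cO)=T'$ by (e). Thus $J_y=V_\Psi T(\cO)V_{-\Psi}$ is compact and open, and $J_y/R\simeq T(\cO)/T'$, which defines $\mu_y$. For the stated factorization, take $\Psi\supseteq\Delta_P^+$, put the roots of $L$ in the middle, and use (e); inversion gives the reverse order. Finally, $\mu_y$ and $\mu^L$ agree on the generators of $J_y^0$.
\end{proof}

\subsection{The subgroup $K$ and the extension of $\bmu$}\label{ss:K}
Choose $x\in X^\vee\otimes\bR$ such that
\begin{equation}\label{eq:x}
|\alpha(x)|<\tfrac12\ \ (\alpha\in\Delta),\qquad
\alpha(x)>0\ \ (\alpha\in\Delta_P^+),\qquad
\gamma(x)\notin\bQ\ \ (0\neq\gamma\in X).
\end{equation}
The first two conditions define an open set containing $\delta\lambda$ for small $\delta>0$, and the third removes countably many hyperplanes. So $x$ exists, and it is generic. We have $J_x^0\subseteq L(\cO)$. Put $K^\pm=J_x^\pm$; explicitly,
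\[
K^+=\prod_{\alpha\in\Delta_P^+}u_\alpha(\fp^{\lfloor c_\alpha/2\rfloor}),\qquad
K^-=\prod_{\alpha\in\Delta_P^-}u_\alpha(\fp^{\lceil c_\alpha/2\rceil}).
\]

\begin{proposition}\label{p:K}
The group $L(\cO)$ normalizes $K^+$ and $K^-$. The set $K=K^+L(\cO)K^-$ is a compact open subgroup of $G(\cO)$, and $\mu(k^+lk^-)=\mu^L(l)$ is a character of $K$.
\end{proposition}

\begin{proof}
For small $\delta>0$ we have $U_{\alpha,\delta\lambda}=u_\alpha(\cO)$ if $\alpha\in\Delta_L$, by \eqref{eq:chi}, and $U_{\alpha,\delta\lambda}=U_{\alpha,x}$ otherwise. Lemma \ref{l:comm} at $y=\delta\lambda$ thus shows that the generators of $L(\cO)$ normalize $K^\pm$.

By Lemma \ref{l:J}, an element of $K^-K^+\subseteq\ker\mu_x$ can be written $k^+jk^-$ with $k^\pm\in K^\pm$, $j\in L(\cO)$ and $\mu^L(j)=1$. Hence $K$ is closed under multiplication and $\mu$ is multiplicative. Also $K^{-1}=K^-L(\cO)K^+\subseteq K$. By (e), $\mu$ is well defined and $K$ is compact and open.
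\end{proof}

\section{Satake isomorphisms and central families}\label{s:Satake}

\subsection{Recollections on idempotents}
We compute in the convolution algebra $\sM(G)$ of compactly supported complex measures on $G$. Group elements are regarded as point masses, and functions as measures by means of a Haar measure. A compact subgroup $C$ with a character $\nu$ gives the idempotent
\[
e_C=\int_C\nu(c)\,c\,dc,\qquad\text{which satisfies}\quad c\,e_C=e_C\,c=\nu(c)^{-1}e_C\quad(c\in C).
\]
Here $C$ has volume one. The character will be $\mu$ on subgroups of $K$, $\mu_y$ on subgroups of $J_y$, and trivial on subgroups of $U^\pm$. If $C=C_1C_2$ for closed subgroups $C_1$ and $C_2$, then $e_C=e_{C_1}e_{C_2}$, by uniqueness of the invariant measure on a homogeneous space.

Write $e=e_K$, $e^\pm=e_{K^\pm}$ and $e^0=e_{L(\cO)}$. Then $e=e^+e^0e^-=e^-e^0e^+$, and
\[
\sH:=\sH(G,K,\mu)=e\,\sM(G)\,e,\qquad \sH_L:=\sH(L,L(\cO),\mu^L)=e^0\sM(L)\,e^0.
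\]
For $n\geq0$, put
\[
U_n^+=z^{-n}K^+z^n,\qquad U_n^-=z^nK^-z^{-n}.
\]
These compact open subgroups of $U^\pm$ are normalized by $L(\cO)$, increase with $n$, and exhaust $U^\pm$.

\subsection{An invertible element}

\begin{lemma}\label{l:rankone}
Let $y$ be generic and let $\alpha\notin\Delta_L$. Write $\eps=e_{J_y}$, $U_{\alpha,y}=u_\alpha(\fp^m)$ and $A=u_\alpha(\fp^{m-1})$. Then $\eps\,e_A\,\eps=q^{-1}\eps$.
\end{lemma}

\begin{proof}
The left side is the average of $\phi(a)=\eps\,u_\alpha(a)\,\eps$ over $\fp^{m-1}$. The subgroup $\fp^m$ contributes $q^{-1}\eps$. We must show that the integral of $\phi$ over $S=\{a:v(a)=m-1\}$ is zero.

Choose $s\in\cO^\times$ with $v(s-1)\geq c_\alpha-1$ and $\chi_\alpha(s)\neq1$. This is possible by the definition of $c_\alpha$ if $c_\alpha>1$, and by \eqref{eq:chi} if $c_\alpha=1$. For $a\in S$, the element $b=(s-1)/a$ lies in $\fp^{c_\alpha-m}$. By \eqref{eq:opposite}, $\eps$ absorbs $u_{-\alpha}(b)$ and $u_{-\alpha}(b/s)$. So \eqref{eq:SL2} gives
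\[
\phi(a)=\eps\,u_{-\alpha}(b)u_\alpha(a)\,\eps=\eps\,u_\alpha(a/s)\alpha^\vee(s)^{-1}\eps=\chi_\alpha(s)\,\phi(a/s).
\]
The substitution $a\mapsto a/s$ preserves $S$ and its measure. Hence $\int_S\phi=\chi_\alpha(s)\int_S\phi$, and the integral vanishes.
\end{proof}

Put $N=\sum_{\alpha\in\Delta_P^+}\alpha(\lambda)$.

\begin{proposition}\label{p:invertible}
For all $n\in\bZ$ we have $e\,z^{-n}e\,z^ne=q^{-|n|N}e$. In particular, $\theta=eze$ is invertible in $\sH$, with inverse $q^Nez^{-1}e$.
\end{proposition}

\begin{proof}
We treat $n\geq0$. The argument for $n<0$ is the same, with $\lambda$ replaced by $-\lambda$ and $U^+$ exchanged with $U^-$. Since $z^{-n}K^-z^n\subseteq K^-$, we have
\begin{equation}\label{eq:absorb}
z^{-n}e\,z^ne=e_{U_n^+}\,e.
\end{equation}

Consider the points $y=x+t\lambda$ with $0\leq t\leq n$. As $t$ grows, $U_{\alpha,y}$ increases for $\alpha\in\Delta_P^+$, decreases for $\alpha\in\Delta_P^-$, and is constant for $\alpha\in\Delta_L$. Each $\alpha\in\Delta_P^+$ jumps $n\alpha(\lambda)$ times, and $y$ is generic away from the jumps. Two distinct roots $\alpha,\beta\in\Delta_P^+$ never jump together. Otherwise the nonzero character $\gamma=\beta(\lambda)\alpha-\alpha(\lambda)\beta$ would have $\gamma(x)=\gamma(y)\in\bQ$, contrary to \eqref{eq:x}.

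For generic $y=x+t\lambda$, write $\eps_t=e_{J_y}$ and $p_t=e_{J_y^+}$. The group $J_y^0J_y^-$ lies in $K$, and $\mu_y=\mu$ on it. So Lemma \ref{l:J} gives
\[
\eps_t\,e=p_t\,e,\qquad e\,\eps_t=e\,p_t.
\]
Suppose that $t<t'$ are separated by exactly one jump, at the root $\alpha$, and let $A$ be as in Lemma \ref{l:rankone}. Then $J^+_{x+t'\lambda}=J_y^+A$, so $p_{t'}=p_te_Ap_t$. Therefore
\[
e\,p_{t'}\,e=e\,\eps_te_A\eps_t\,e=q^{-1}e\,\eps_t\,e=q^{-1}e\,p_t\,e.
\]
There are $nN$ jumps between $p_0=e^+$ and $p_n=e_{U_n^+}$. Hence $e\,e_{U_n^+}e=q^{-nN}e$, and \eqref{eq:absorb} finishes the proof.
\end{proof}

\subsection{Averaging into the open cell}
Put $Q^\pm=L(\cO)U^\pm$.

\begin{lemma}\label{l:cosets}
We have $G=Q^+N_G(T)\,Q^-$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, each double coset of $Q^+$ and $Q^-$ contains an element $lwl'$ with $l,l'\in L$ and $w\in N_G(T)\cap G(\cO)$. We simplify this representative three times.

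First, $L\cap wP^-w^{-1}$ is a parabolic subgroup of $L$. By the Iwasawa decomposition, $l\in L(\cO)\,wP^-w^{-1}$, so we may assume $l=1$.

Next, $L\cap w^{-1}P^+w$ is a parabolic subgroup of $L$ with Levi factor $M=L\cap w^{-1}Lw$ and unipotent radical $L\cap w^{-1}U^+w$. Hence $l'\in(w^{-1}U^+w)\,M\,L(\cO)$, so we may assume $l'\in M$.

Finally, $M=M(\cO)\,T\,M(\cO)$, and both $M(\cO)$ and $wM(\cO)w^{-1}$ lie in $L(\cO)$. So we may assume $l'\in T$.
\end{proof}

\begin{proposition}\label{p:cell}
Let $f\in\sH$. For all large $n$, the function $f_n=e_{U_n^+}\,f\,e_{U_n^-}$ is supported in $\Omega=U^+LU^-$.
\end{proposition}

\begin{proof}
Put $Q_n^\pm=L(\cO)U_n^\pm$, a compact open subgroup of $P^\pm$. The function $f_n$ is locally constant and compactly supported. It transforms by $\mu^L$ under $Q_n^+$ on the left and under $Q_n^-$ on the right. For $w\in N_G(T)$ and $t\in T(\cO)$ this gives
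\[
\bmu(t)f_n(w)=f_n(tw)=f_n(w)\,\bmu(w^{-1}tw).
\]
Since $W_\bmu=W_L$, we conclude that
\begin{equation}\label{eq:vanish}
f_n=0\ \text{ on }Q_n^+wQ_n^-\qquad\text{for all }w\in N_G(T)\setminus L.
\end{equation}

List the cells $Y_1,\dots,Y_k=\Omega$ as in (e). For $m\geq n$ we have $f_m=e_{U_m^+}f_ne_{U_m^-}$, so if $f_n$ vanishes on a cell, then so does $f_m$. Suppose that $f_n$ vanishes on $Y_1\cup\dots\cup Y_{i-1}$, where $1\leq i<k$. It is enough to find $m\geq n$ such that $f_m$ vanishes on $Y_i$.

The set $S=Y_i\cap\supp f_n$ is compact, because it is the intersection of $\supp f_n$ with the closed set $Y_1\cup\dots\cup Y_i$. The sets
\[
Z_m=Q_m^+\,(N_G(T)\cap Y_i)\,Q_m^-
\]
are open in $Y_i$ by (e), increase with $m$, and cover $Y_i$ by Lemma \ref{l:cosets}. Choose $m\geq n$ with $S\subseteq Z_m$. Then $f_m|_{Y_i}$ is supported in $U_m^+SU_m^-\subseteq Z_m$. But $Y_i$ does not meet $L$, so $f_m$ vanishes on $Z_m$ by \eqref{eq:vanish}.
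\end{proof}

\subsection{Proof of Theorem \ref{t:Satake}}\label{ss:proof}
Call $l\in L$ \emph{positive} if $lK^+l^{-1}\subseteq K^+$ and $l^{-1}K^-l\subseteq K^-$. The positive elements form a monoid containing $L(\cO)$ and $z$. If $D\subset L$ is compact, then $z^nD$ consists of positive elements for all large $n$.

Let $\sH_L^\pos\subseteq\sH_L$ be the subalgebra of functions supported on positive elements. It contains $\zeta=ze^0$, which is central and invertible in $\sH_L$, and
\begin{equation}\label{eq:localize}
\sH_L=\bigcup_{n\geq0}\zeta^{-n}\sH_L^\pos.
\end{equation}

Define $\tau:\sH_L^\pos\to\sH$ by $\tau(h)=ehe$. Positivity gives $e^+he^+=e^+h$ and $e^-he^-=he^-$. Using $e=e^+e^0e^-$, we obtain
\[
\tau(h)\tau(h')=e\,h\,e^+e^0e^-\,h'e=e\,hh'e=\tau(hh'),
\qquad
\tau(h)=e^+he=e^+h\,e^-.
\]
The first identity says that $\tau$ is a homomorphism. The second shows that it is injective, since $U^+\times L\times U^-\to G$ is injective. By Proposition \ref{p:invertible}, $\tau(\zeta)=\theta$ is invertible. In view of \eqref{eq:localize}, the rule
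\[
\tau(\zeta^{-n}h)=\theta^{-n}\tau(h)
\]
extends $\tau$ to an injective homomorphism $\sH_L\to\sH$.

To see that $\tau$ is surjective, let $f\in\sH$. By Proposition \ref{p:cell}, some $f_m$ has compact support in $\Omega$. So there is a compact set $D\subset L$ such that $\supp f_m\subseteq U_n^+DU_n^-$ for all large $n$. Take such an $n\geq m$ for which $z^{2n}D$ consists of positive elements. We have $ez^nu=ez^n$ for $u\in U_n^+$, and $uz^ne=z^ne$ for $u\in U_n^-$. Also $\theta^n=\tau(\zeta^n)=ez^ne$. Therefore
\[
\theta^nf\,\theta^n=e\,z^nf\,z^ne=e\,z^nf_m\,z^ne.
\]
By the same two identities, the right side is a linear combination of the elements
\[
e\,z^{2n}l\,e=\tau(e^0z^{2n}l\,e^0),\qquad l\in D;
\]
the combination is finite because $D$ meets finitely many cosets of $L(\cO)$. Thus $\theta^nf\theta^n$ lies in the image of $\tau$, and hence so does $f$. This proves $\sH\simeq\sH_L$.

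Finally, pointwise multiplication by the character $\mu^L$ of $L$ is an algebra isomorphism $\sH(L,L(\cO),1)\to\sH_L$. By \eqref{eq:classical} for $L$, its source is $\bC[\hT/W_L]=\bC[\hT/W_\bmu]$. \qed

\subsection{Proof of Theorem \ref{t:family}}
Let $G$ act by right translation. Then $\sV=e\,C_c^\infty(G)$, and induction in stages identifies $\Theta$ with $e^0\,C_c^\infty(U^+\backslash G)$. The map
\[
I:C_c^\infty(G)\to C_c^\infty(U^+\backslash G),\qquad (If)(g)=\int_{U^+}f(ug)\,du,
\]
is a surjection of $G$-modules that commutes with $e^0$. In particular $I(\sV)\subseteq\Theta$. Moreover, $If=0$ if and only if $e_{U_n^+}f=0$ for all large $n$; it suffices that $U_n^+$ contain $U^+\cap(\supp f)(\supp f)^{-1}$.

For $n\geq 0$, put $e_n=z^{-n}ez^n$. Equation \eqref{eq:absorb} and Proposition \ref{p:invertible}, applied to $n$ and to $-n$, give
\[
e_ne=e_{U_n^+}e,\qquad e\,e_n\,e=q^{-nN}e,\qquad e_n\,e\,e_n=q^{-nN}e_n.
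\]

If $f\in\sV$ and $If=0$, then $f=q^{nN}e\,e_{U_n^+}f=0$ for large $n$. So $I|_{\sV}$ is injective.

Every element of $\Theta$ has the form $Ih$ with $h=e^0h\in C_c^\infty(G)$. For large $n$, the function $h$ is left invariant under $z^{-n}K^-z^n$, so $e_nh=e_{U_n^+}h$. The element $f=q^{nN}e\,e_nh$ of $\sV$ then satisfies
\[
e_{U_n^+}f=e_nf=e_nh=e_{U_n^+}h.
\]
Hence $If=Ih$, and $I|_{\sV}$ is onto $\Theta$. \qed

\end{document}
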